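\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}
\newcommand{\one}{\mathbf 1}

\title{THE DIAMETER OF LOCALLY STRONGLY REGULAR GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\Gamma$ be a connected graph whose local graphs are connected strongly regular graphs with parameters $(k,a,\lambda,\mu)$ and least eigenvalue $-m$. Tight distance-regular graphs are examples. The known general bounds on the diameter $d$ of $\Gamma$ are linear in $a$ or in $k/a$. We prove that, unless the local graphs are Latin square graphs or Steiner graphs,
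$$
d\le 2\log_2\Bigl(1+\frac{\log m}{\log(\mu+1)}\Bigr)+C_0
$$
for an absolute constant $C_0$; when $\mu=1$ we assume that $k$ is large. Thus $d=O(\log\log k)$, and $d$ is bounded as soon as $\mu$ exceeds a fixed positive power of $m$. If moreover $\mu\ge m$, then $d\le7$ for all but finitely many parameter sets. For Latin square graphs and Steiner graphs with $m\ge3$ we prove $d=O(\log k)$, and this order is attained. Finally, every extended generalized quadrangle of order $(s,t)$ with $t\ge2$ has diameter at most $5$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a connected graph with diameter $d$, not assumed to be finite. Suppose that the neighbours of each vertex induce a connected, noncomplete, strongly regular graph with parameters $(k,a,\lambda,\mu)$ and eigenvalues $a>r>-m$. Such a graph $\Gamma$ is called {\it locally strongly regular}. (Section~2 contains the remaining definitions.) We prove the following.

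\begin{theorem}\label{main}
There are absolute constants $C_0,k_0$ with the following property. Let $\Gamma$ be locally strongly regular, with $\mu\ge2$ or $k\ge k_0$. Then at least one of {\rm(i)--(iii)} holds.
\begin{enumerate}
\item $m=2$, and the local graphs are lattice graphs or triangular graphs.
\item $m\ge3$, the local graphs are Latin square graphs or Steiner graphs, and $d\le 8\log_m k+2$.
\item $\displaystyle d\le 2\log_2\Bigl(1+\frac{\log m}{\log(\mu+1)}\Bigr)+C_0$.
\end{enumerate}
\end{theorem}

\noindent
The Johnson graphs $J(2d,d)$ and the halved cubes fall under (i), with $d$ of order $\sqrt k$. The binary alternating forms graphs fall under (ii), with $d$ of order $\log k$. So neither case can be omitted. In case (iii) we have $d=O(\log\log k)$, and $d$ is bounded in terms of $\varepsilon$ alone if $\mu\ge m^\varepsilon$.

\medskip\noindent
Our starting point is the work of Juri\v si\'c, Koolen and Terwilliger \cite{JKT}. They introduced tight distance-regular graphs and proved that these are locally strongly regular. Apart from Johnson graphs and halved cubes, all their examples have diameter $3$ or $4$. It was conjectured in \cite{KL}, and proved in \cite{KAGL}, that the diameter of a tight graph with $m\ge3$ is bounded by a function of $m$. Theorem~\ref{main} shows that the local structure by itself keeps the diameter very small, with no global regularity at all.

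\medskip\noindent
In this generality the problem goes back to Weetman \cite{Wee}, who conjectured that locally strongly regular graphs are finite. He proved $d\le a+1$ when $k\le2a+1$, when $\mu>\lambda$, and when the local graphs come from partial geometries. Recently Chen \cite[Thm.~1.15]{Chen} proved the conjecture for $\mu\ge2$, in the form
\begin{equation}\label{chen}
d\le \frac{4k}{a+4}\qquad\qquad(\mu\ge2).
\end{equation}
Both bounds exceed $m$ in the range $\mu\le r$, which we shall see is the only range of interest. Chen also obtained a bound of order $\log k$ under the additional hypothesis that any two vertices at distance $2$ have the same number $c_2>2$ of common neighbours, with $kc_2\ge3a^2$ \cite[Thm.~1.4]{Chen}.

\medskip\noindent
Our second result gives a small constant when $\mu$ is not too small.

\begin{theorem}\label{seven}
Let $\Gamma$ be locally strongly regular, and suppose that some local graph is neither a Latin square graph nor a Steiner graph. If $m\ge10^6$ and $\mu\ge10^3\sqrt m$, then $d\le7$. Moreover, $d\le7$ for all but finitely many parameter sets with $\mu\ge m$.
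\end{theorem}

\noindent
The condition $\mu\ge m$ holds whenever the local graphs have the parameters of the collinearity graph of a partial geometry.

\medskip\noindent
Our third result concerns extended generalized quadrangles of order $(s,t)$. Cameron, Hughes and Pasini \cite{CHP} bounded their diameter by $s+1$, which is attained for $t=1$. For all other $t$ there is a uniform bound.

\begin{theorem}\label{egq}
An extended generalized quadrangle of finite order $(s,t)$ with $t\ge2$ has diameter at most $5$.
\end{theorem}

\noindent
Two of the tight graphs in \cite{JKT} give examples of diameter $4$.

\medskip\noindent
Here is the method. The second largest eigenvalue of a tight graph equals $\theta=kr/(a-r)$. By a known argument of Garland type, $\theta$ is an upper bound for the nontrivial spectrum of every locally strongly regular graph. So $d\le2i+1$ if each ball of radius $i$ contains a subgraph with minimum valency greater than $\theta$ (Section~3). For generalized quadrangles this happens at $i=2$ (Section~5). The main new step is Theorem~\ref{square}: above a certain threshold, the minimum valency that we can find, suitably normalized, is squared each time the radius grows by one. Sections~4 and~7 show how to pass the threshold. That is possible because of a recent bound of Koolen, Lv, Markowsky and Park \cite{KLMP}, which holds for all but Latin square graphs and Steiner graphs. Those two families are treated in Section~8.

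\section{Preliminaries}

This section fixes notation and collects the facts that we quote. The books \cite{BCN,BVM} are general references.

Graphs are undirected and have no loops or multiple edges. Let $\Gamma$ be a connected graph with vertex set $X$ and distance function $\partial$. For $x\in X$ we write
$$
\Gamma_i(x)=\{y\mid\partial(x,y)=i\},\qquad B_i(x)=\{y\mid \partial(x,y)\le i\},\qquad \Gamma(x)=\Gamma_1(x).
$$
The {\it local graph} at $x$ is the subgraph induced on $\Gamma(x)$. We write $\one_S$ for the characteristic vector of a set $S$, and $\one$, $J$ for the all-ones vector and matrix. A graph is {\it strongly regular} with parameters $(k,a,\lambda,\mu)$ if it has $k$ vertices and valency $a$, and two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not.

\begin{df}\label{setup}
Let $\Gamma$ be a connected graph with vertex set $X$ and diameter $d\le\infty$. Assume that for each $x\in X$ the local graph $\Delta(x)$ is connected, noncomplete and strongly regular with parameters $(k,a,\lambda,\mu)$. Let $A_x$ be the adjacency matrix of $\Delta(x)$ and let $a>r>-m$ be its distinct eigenvalues. Put
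$$
\eta=\max\{r,m\},\qquad \theta=\frac{kr}{a-r},\qquad T=\frac{k\eta^2}{a^2}.
$$
\end{df}

\noindent
By \cite[Thm.~1.3.1]{BCN},
\begin{gather}
a=rm+\mu,\qquad \lambda=\mu+r-m,\qquad k\mu=(a-r)(a+m),\label{par}\\
A_x^2=rmI+(r-m)A_x+\mu J.\label{quad}
\end{gather}
In particular $\theta=r(a+m)/\mu$. Either $r$ and $m$ are integers, and then $m\ge2$, or $\Delta(x)$ is a conference graph, and then $a=2\mu$ and $r=(\sqrt{4\mu+1}-1)/2<\mu$. Since $A_x$ has norm $\eta$ on $\one^\perp$, all subsets $S,S'$ of $\Gamma(x)$ satisfy
\begin{gather}
\bigl\|A_x\one_S-ak^{-1}|S|\one\bigr\|^2\le\eta^2|S|,\label{var}\\
\langle\one_S,A_x\one_{S'}\rangle\le ak^{-1}|S||S'|+\eta\sqrt{|S||S'|}.\label{mix}
\end{gather}

\begin{lemma}\label{mugraph}
Let $\Gamma$ be as in Definition~\ref{setup}, and let $\partial(x,z)=2$. Then $\Gamma(x)\cap\Gamma(z)$ induces a regular graph of valency $\mu$.
\end{lemma}

\begin{proof}
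The neighbours of a vertex $y$ in this graph are the common neighbours of the nonadjacent vertices $x,z$ in $\Delta(y)$.
\end{proof}

Consider a system of points and lines in which two points lie on at most one line, each line has $\ell$ points, and each point is on $m$ lines. It is a {\it partial geometry} if there is $\alpha\ge1$ such that a point off a line is always collinear with exactly $\alpha$ points of that line. If the collinearity graph is not complete, then it is strongly regular with least eigenvalue $-m$, and
\begin{equation}\label{pg}
a=m(\ell-1),\qquad \mu=m\alpha,\qquad r=\ell-1-\alpha,\qquad
\frac{k}{\ell}=\frac Nm=\frac{(\ell-1)(m-1)+\alpha}{\alpha},
\end{equation}
where $N$ is the number of lines. The collinearity graph is called a {\it Latin square graph} if $\alpha=m-1$ and a {\it Steiner graph} if $\alpha=m$. For $m=2$ these are the lattice graphs and the triangular graphs. If $\alpha=1$, the geometry is a {\it generalized quadrangle} of order $(\ell-1,m-1)$.

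\begin{lemma}\label{claw}
Let $\Delta$ be a connected strongly regular graph with parameters $(k,a,\lambda,\mu)$ and integral eigenvalues $a>r>-m$, where $r\ge1$.
\begin{enumerate}
\item {\rm\cite[Thm.~3.1]{Neu}} \ $\mu\le m^3(2m-3)$.
\item {\rm\cite[Thm.~1.3]{KLMP}} \ If $r>4m\mu$, then $\Delta$ is a Latin square graph or a Steiner graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Both results are stated for primitive graphs, and $\Delta$ is primitive since $r\ge1$. The hypothesis in \cite{KLMP} is $\lambda>\frac83m(\mu-1)-\frac23\mu+3m-\frac{10}3$. The right side is less than $3m\mu$, and $r>4m\mu$ gives $\lambda=\mu+r-m>3m\mu$.
\end{proof}

\begin{df}\label{udef}
Let $\Gamma$ be a regular graph of finite valency. For a finite nonempty set $Y$ of vertices, let $\delta(Y)$ be the minimum valency of the subgraph induced on $Y$, and let $u(Y)$ be the maximum of $\delta(Y')$ over the nonempty subsets $Y'$ of $Y$. Put
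$$
u_i=\min_{x\in X}u(B_i(x))\qquad\qquad(i\ge0).
$$
\end{df}

\noindent
The number $u(Y)$ is usually called the degeneracy of the induced subgraph. Note that $u_0\le u_1\le u_2\le\cdots$.

\begin{lemma}\label{order}
A finite nonempty set $Y$ of vertices can be linearly ordered so that each vertex has at most $u(Y)$ later neighbours in $Y$.
\end{lemma}

\begin{proof}
Repeatedly remove a vertex of minimum valency.
\end{proof}

\section{A spectral bound and the diameter}

To cover extended generalized quadrangles as well, we prove the next two results under an assumption weaker than Definition~\ref{setup}.

\begin{quote}
$(*)$ \ The graph $\Gamma$ is connected. For each $x\in X$ we are given a subgraph $\Delta(x)$ of $\Gamma$ with vertex set $\Gamma(x)$, not necessarily induced, which is connected, noncomplete and strongly regular with parameters $(k,a,\lambda,\mu)$. Each edge of $\Gamma$ belongs to exactly $a$ of the graphs $\Delta(x)$.
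\end{quote}

\noindent
We define $A_x,r,m,\theta$ as before. The adjacency operator $A$ of $\Gamma$ is a self-adjoint operator on $\ell^2(X)$ of norm at most $k$.

The following lemma is an instance of Garland's method \cite{Gar}, in the form given by \.Zuk \cite{Zuk} and Oppenheim \cite{Opp}. For distance-regular graphs it also follows from \cite[Lem.~3.3]{JKT}, and tight graphs attain the bound \cite[Thm.~12.4]{JKT}.

\begin{lemma}\label{garland}
Assume $(*)$. Then $\ker(A-kI)$ has dimension at most $1$, and $\langle f,Af\rangle\le\theta\|f\|^2$ for all $f\in\ell^2(X)$ orthogonal to this kernel.
\end{lemma}

\begin{proof}
Let $f\in\ell^2(X)$. The number $\langle f,(kI-A)f\rangle$ is the sum of $(f(x)-f(y))^2$ over the edges $xy$, so the kernel consists of constant functions. Let $f_x$ be the restriction of $f$ to $\Gamma(x)$. Then
$$
\langle f_x,A_xf_x\rangle\le r\|f_x\|^2+\frac{a-r}{k}\,(Af)(x)^2.
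$$
Summing over $x$ gives $a\langle f,Af\rangle\le rk\|f\|^2+(a-r)k^{-1}\|Af\|^2$. This says that $(A-kI)(A-\theta I)$ is positive semidefinite. Hence the spectrum of $A$ is contained in $[-k,\theta]\cup\{k\}$, and the spectral theorem gives the result.
\end{proof}

\noindent
We pass to the diameter by the familiar device of two distant test functions; compare \cite{Nil}.

\begin{prop}\label{diam}
Assume $(*)$. If $u_i>\theta$, then $d\le2i+1$.
\end{prop}

\begin{proof}
Suppose $\partial(x,x')=2i+2$. Choose nonempty sets $Y\subseteq B_i(x)$ and $Y'\subseteq B_i(x')$ with $\delta(Y),\delta(Y')>\theta$. They are disjoint and no edge joins them. So every nonzero linear combination $f$ of $\one_Y,\one_{Y'}$ satisfies $\langle f,Af\rangle>\theta\|f\|^2$. Some such $f$ is orthogonal to $\ker(A-kI)$, contrary to Lemma~\ref{garland}.
\end{proof}

\begin{cor}\label{three}
Let $\Gamma$ be as in Definition~\ref{setup}. If $\mu>r$, then $d\le3$.
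\end{cor}

\begin{proof}
We have $u_1\ge a+1$, and (\ref{par}) gives $\mu(a+1-\theta)=(\mu-r-1)a+2\mu$. This is positive if $r$ is an integer. Otherwise $a=2\mu$, and it equals $2\mu(\mu-r)>0$.
\end{proof}

\noindent
So we may concentrate on the case $\mu\le r$. In that case $r$ and $m$ are integers, and (\ref{par}) together with $\lambda\ge0$ gives
\begin{equation}\label{easy}
2\le m\le r+\mu\le2r,\qquad \lambda\le2r,\qquad 2r\le rm\le a\le r(m+1),\qquad k\mu\le\tfrac32a^2.
\end{equation}
For the last inequality, note that $k\mu\le a^2+(m-r)a\le a^2+\mu a$ and $\mu\le a/2$.

\section{Balls of radius two}

\begin{lemma}\label{two}
Let $\Gamma$ be as in Definition~\ref{setup}, with $\mu\le r$. Then
$$
u_2>\frac{rm^2\mu}{m+\mu}\ge\frac{rm}2\min\{m,\mu\}.
$$
\end{lemma}

\begin{proof}
Fix $x\in X$. The set $\Gamma_2(x)$ is nonempty, because the local graphs are not complete. Let $z\in\Gamma_2(x)$, and put $C=\Gamma(x)\cap\Gamma(z)$ and $c=|C|$. For $v\in\Gamma(z)\setminus C$ let $n(v)=|\Gamma(v)\cap C|$. By Lemma~\ref{mugraph} and (\ref{quad}) we have $c\ge\mu+1$ and
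$$
\sum_v n(v)=c(a-\mu)=crm,\qquad
\sum_v n(v)^2=\|A_z\one_C\|^2-c\mu^2=c\bigl((r-\mu)(m+\mu)+\mu c\bigr).
$$
If $n(v)>0$ then $v\in\Gamma_2(x)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{a2}
|\Gamma(z)\cap\Gamma_2(x)|\ge\frac{c\,r^2m^2}{(r-\mu)(m+\mu)+\mu c}.
\end{equation}
Since $\mu\le r$, the right side is a nondecreasing function of $c$. At $c=\mu+1$ its denominator is $r(m+\mu)-\mu(m-1)\le r(m+\mu)$. Hence $\delta(\Gamma_2(x))>rm^2\mu/(m+\mu)$.
\end{proof}

\begin{cor}
Let $\Gamma$ be as in Definition~\ref{setup}. If $(a+m)(m+\mu)\le m^2\mu^2$, then $d\le5$.
\end{cor}

\begin{proof}
By Corollary~\ref{three} we may assume $\mu\le r$. Then Lemma~\ref{two} gives $u_2>r(a+m)/\mu=\theta$, and Proposition~\ref{diam} applies.
\end{proof}

\section{Extended generalized quadrangles}

Consider a set of points and a family of subsets called blocks. The {\it point graph} $\Gamma$ joins two points when they lie in a common block. The {\it residue} at a point $x$ has point set $\Gamma(x)$, and its lines are the sets $K\setminus\{x\}$ for the blocks $K$ containing $x$. The structure is an {\it extended generalized quadrangle} of order $(s,t)$ if $\Gamma$ is connected and every residue is a generalized quadrangle of order $(s,t)$. Its diameter is that of $\Gamma$. We do not assume that every triangle of $\Gamma$ lies in a block.

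\begin{proof}[Proof of Theorem~\ref{egq}]
Let $\Delta(x)$ be the collinearity graph of the residue at $x$. An edge $yz$ of $\Gamma$ belongs to $\Delta(x)$ if and only if $x$ is adjacent to $z$ in $\Delta(y)$. So $(*)$ holds, with
$$
k=(s+1)(st+1),\qquad m=\mu=t+1,\qquad a=sm,\qquad r=s-1,\qquad \theta=s^2-1.
$$
If $s\le t+1$, then $u_1\ge a+1>\theta$ and $d\le3$. So assume $r\ge m$. By Proposition~\ref{diam} it suffices to show $\delta(B_2(x))>\theta$ for every point $x$. The points of $B_1(x)$ have $k>\theta$ neighbours in $B_2(x)$. Let $z\in\Gamma_2(x)$, and put $C=\Gamma(x)\cap\Gamma(z)$ and $c=|C|$.

No line of the residue at $z$ meets $C$ in exactly one point. Indeed, let $K$ be a block containing $z$ and a point $y\in C$. Then $x\notin K$. In the residue at $y$, the point $x$ is collinear with a point $y'$ of the line $K\setminus\{y\}$. We have $y'\ne z$, so $y'\in C$.

Choose a line $L$ of the residue at $z$ for which $j=|L\cap C|$ is largest. Then $j\ge2$. Each point of $L\cap C$ lies on $t$ further lines, and each of those contains a further point of $C$. These $jt$ points are distinct, since a generalized quadrangle has no triangles. Hence $c\ge jm\ge2m$, and each point of $C$ has at most $(j-1)m\le c-m$ neighbours in $C$ in the graph $\Delta(z)$. Now (\ref{quad}) and $r\ge m$ give
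$$
\|A_z\one_C\|^2\le c\bigl(rm+(r-m)(c-m)+mc\bigr)=c(rc+m^2)\le c^2(r+m/2).
$$
Since $t\ge2$, Higman's inequality $s\le t^2$ holds \cite[1.2.3]{PT}, and so $r+m/2<m^2$. The entries of $A_z\one_C$ have sum $ca$. By the Cauchy--Schwarz inequality, more than $a^2/m^2=s^2$ of them are nonzero. Each nonzero entry belongs to a neighbour of $z$ in $B_2(x)$. So $z$ has more than $\theta$ neighbours in $B_2(x)$, as required.
\end{proof}

\section{The squaring step}

Recall the number $T=k\eta^2/a^2$ from Definition~\ref{setup}.

\begin{theorem}\label{square}
Let $\Gamma$ be as in Definition~\ref{setup}, with $\mu\le r$. If $1000\,T\le u_i\le\theta$, then
$$
u_{i+1}\ge\frac{u_i^2}{1000\,T}.
$$
\end{theorem}

\begin{proof}
Write $u=u_i$ and $\gamma=au/k$. The two hypotheses on $u$, with (\ref{easy}), give
\begin{equation}\label{gam}
\frac{\eta^2u}{k}=\frac{\gamma^2T}{u}\le\frac{\gamma^2}{1000},\qquad\qquad
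\gamma\le\frac{ar}{a-r}\le2\eta.
\end{equation}
Fix $x\in X$ and choose a nonempty set $Y\subseteq B_i(x)$ with $\delta(Y)\ge u$. For each $y\in Y$ choose a set $S(y)\subseteq Y\cap\Gamma(y)$ of size $u$. By an {\it arc} we mean a pair $(y,z)$ with $y\in Y$ and $z\in\Gamma(y)$; there are $k|Y|$ arcs. Call the arc {\it good} if $S(y)\cap\Gamma(z)$ contains at least $\gamma^2/4$ ordered pairs of distinct nonadjacent vertices.

\medskip\noindent
{\it Step 1. At most $k|Y|/20$ arcs are not good.}
Fix $y\in Y$, write $S=S(y)$, and choose $z\in\Gamma(y)$ uniformly at random. Let $n(z)=|S\cap\Gamma(z)|$. This has mean $\gamma$, and by (\ref{var}) and (\ref{gam}) its variance is at most $\gamma^2/1000$. So $n(z)<3\gamma/4$ with probability at most $16/1000$.

Let $h(z)$ be the number of ordered pairs of equal or adjacent vertices in $S\cap\Gamma(z)$. Counting in $\Delta(y)$ and using (\ref{mix}), we find
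$$
\sum_{z\in\Gamma(y)}h(z)=au+\lambda\langle\one_S,A_y\one_S\rangle\le u\bigl(a+\lambda(\gamma+\eta)\bigr)\le8\eta^2u,
$$
because $a\le2\eta^2$, $\lambda\le2\eta$ and $\gamma\le2\eta$. So $h(z)$ has mean at most $8\gamma^2/1000$, and $h(z)>5\gamma^2/16$ with probability at most $26/1000$. If neither event occurs, then $n(z)^2-h(z)\ge\gamma^2/4$ and $(y,z)$ is good.

\medskip\noindent
For $z\in X$ put $C(z)=Y\cap\Gamma(z)$ and $c(z)=|C(z)|$, so that $\sum_zc(z)=k|Y|$. Define
$$
c^*=\frac{\gamma^2}{20\mu},\qquad\qquad Z=\{z\in X\mid c(z)\ge c^*\}.
$$
Since $c^*>0$, we have $Z\subseteq B_{i+1}(x)$.

\medskip\noindent
{\it Step 2. At most $k|Y|/4$ arcs $(y,z)$ have $z\notin Z$.}
Fix $z$. If $(y,z)$ is good, then $y$ is a common neighbour in $\Delta(z)$ of at least $\gamma^2/4$ ordered pairs of distinct nonadjacent vertices of $C(z)$. Each such pair has $\mu$ common neighbours in $\Delta(z)$. So the number of good arcs ending at $z$ is at most
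$$
\frac{4\mu c(z)^2}{\gamma^2}=\frac{c(z)^2}{5c^*}.
$$
For $z\notin Z$ this is at most $c(z)/5$. Hence at most $k|Y|/5$ good arcs end outside $Z$, and the claim follows from Step~1. In particular $Z$ is nonempty.

\medskip\noindent
{\it Step 3. We have $u(Z)\ge u^2/(1000\,T)$.}
Write $u'=u(Z)$. Order $Z$ as in Lemma~\ref{order}, and let $L(z)$ be the set of later neighbours of $z$ in $Z$. There are $ak|Y|$ ordered triples $(y,z,z')$ of mutually adjacent vertices with $y\in Y$. By Step~2, at most a quarter of them have $z\notin Z$ and at most a quarter have $z'\notin Z$. Among the others, exactly half have $z'\in L(z)$. Therefore, by (\ref{mix}),
$$
\frac{ak|Y|}4\le\sum_{z\in Z}\langle\one_{C(z)},A_z\one_{L(z)}\rangle
\le\sum_{z\in Z}c(z)\Bigl(\frac{au'}k+\eta\sqrt{\frac{u'}{c^*}}\Bigr).
$$
It follows that
$$
\frac14\le\frac{u'}k+\frac\eta a\sqrt{\frac{u'}{c^*}}.
$$
By (\ref{gam}) we have $u^2/T=\gamma^2k/\eta^2\le4k$, so we are done if $u'\ge k/16$. Otherwise the last term above is at least $3/16$, and by (\ref{easy})
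$$
u'\ge\frac9{256}\cdot\frac{a^2c^*}{\eta^2}=\frac9{5120}\cdot\frac{a^2}{k\mu}\cdot\frac{u^2}T\ge\frac6{5120}\cdot\frac{u^2}T\ge\frac{u^2}{1000\,T}.
$$
Since $Z\subseteq B_{i+1}(x)$ and $x$ was arbitrary, the theorem follows.
\end{proof}

\begin{cor}\label{iterate}
Let $\Gamma$ be as in Definition~\ref{setup}, with $\mu\le r\le4m\mu$. Let $i,j\ge0$ be integers and let $w\ge1$ be a real number such that
$$
u_i\ge6000\,w\,rm,\qquad\qquad w^{2^j}\ge m/250.
$$
Then $d\le2(i+j)+1$.
\end{cor}

\begin{proof}
We have $r^2/\mu\le4rm$ and $m^2/\mu\le2rm$, so $T\le3\eta^2/(2\mu)\le6rm$ by (\ref{easy}). Thus $u_i\ge1000\,wT$. Suppose $u_{i+j}\le\theta$. Then Theorem~\ref{square} applies $j$ times in succession and gives
$$
\theta\ge u_{i+j}\ge1000\,w^{2^j}T\ge4mT.
$$
On the other hand, by (\ref{easy}),
$$
\frac\theta T=\frac{ra^2}{(a-r)\eta^2}\le\frac{2a}r\le2(m+1)<4m.
$$
This contradiction shows $u_{i+j}>\theta$, and Proposition~\ref{diam} applies.
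\end{proof}

\section{Small values of $\mu$}

When $m$ and $\mu$ are both large, Lemma~\ref{two} allows us to use Corollary~\ref{iterate} with $i=2$. When $\mu$ is bounded we need a larger radius. We use the simple random walk on $\Gamma$, which moves at each step to a uniformly chosen neighbour.

\begin{lemma}\label{couple}
Let $\Gamma$ be as in Definition~\ref{setup}, with $\mu\le r$. Let $x_0,x_1,\ldots$ be the simple random walk started at a fixed vertex. For each $n\ge1$ there are jointly distributed random vertices $y_1,\ldots,y_n,z$ with the following properties.
\begin{enumerate}
\item For each $j$, the pair $(y_j,z)$ has the same distribution as $(x_{n-1},x_n)$.
\item The vertices $y_1,\ldots,y_n$ are distinct with probability at least $1-n^3\mu/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ take $(y_1,z)=(x_0,x_1)$. Suppose that $v_1,\ldots,v_n,y$ have the required properties for $n$. Given these vertices, choose $z\in\Gamma(y)$ uniformly and put $y_{n+1}=y$. For $1\le j\le n$ define $y_j$ as follows. If $\partial(v_j,z)=2$, choose $y_j$ uniformly among the $\mu$ neighbours of $y$ in $\Gamma(v_j)\cap\Gamma(z)$. Otherwise put $y_j=y$.

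The triple $(v_j,y,z)$ is distributed as $(x_{n-1},x_n,x_{n+1})$. So, given $v_j$ and $z$, the vertex $y$ is uniform on $\Gamma(v_j)\cap\Gamma(z)$. By Lemma~\ref{mugraph} the same is true of $y_j$. This proves (i) for $n+1$.

Suppose $v_1,\ldots,v_n$ are distinct. Call a vertex of $\Delta(y)$ {\it forbidden} if it is equal or adjacent to some $v_j$, or is adjacent to a common neighbour in $\Delta(y)$ of two of the $v_j$. If $z$ is not forbidden, then $y_1,\ldots,y_{n+1}$ are distinct. Since $\lambda,\mu\le2r$, the number of forbidden vertices is at most
$$
n(a+1)+\binom n2\,2ra\le n(n+1)ra.
$$
By (\ref{par}) and (\ref{easy}) we have $ra/k\le r\mu/(a-r)\le\mu/(m-1)\le2\mu/m$. So $y_1,\ldots,y_{n+1}$ fail to be distinct with probability at most $\bigl(n^3+2n(n+1)\bigr)\mu/m\le(n+1)^3\mu/m$.
\end{proof}

\begin{prop}\label{small}
Let $\Gamma$ be as in Definition~\ref{setup}, with $\mu\le r$. If $n\ge1$ and $m\ge8n^3\mu$, then $u_n\ge na/4$.
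\end{prop}

\begin{proof}
Fix $x\in X$ and write $u=u(B_n(x))$. Order $B_n(x)$ as in Lemma~\ref{order}, and let $L(v)$ be the set of later neighbours of $v$ in $B_n(x)$. For $y\in B_{n-1}(x)$, the sum of $|\Gamma(y)\cap L(v)|$ over $v\in\Gamma(y)$ counts each edge of $\Delta(y)$ once, so it equals $ka/2$.

Take $y_1,\ldots,y_n,z$ from Lemma~\ref{couple}, for the walk started at $x$. By part (i) of that lemma, the random variable
$$
W=\sum_{j=1}^n|\Gamma(y_j)\cap L(z)|
$$
has mean $na/2$. The $y_j$ and the set $L(z)$ lie in $\Delta(z)$, so always $W\le na$. If the $y_j$ are distinct, then any two of the sets $\Gamma(y_j)\cap L(z)$ share at most $2r$ vertices, so $W\le|L(z)|+\binom n2 2r\le u+n^2r$. Since $r\le a/m$, we obtain
$$
\frac{na}2\le u+\frac{n^2a}m+na\cdot\frac{n^3\mu}m\le u+\frac{na}4.\qedhere
$$
\end{proof}

\section{Latin square graphs and Steiner graphs}

Throughout this section $\Gamma$ is as in Definition~\ref{setup}, with $m\ge3$ and $r>4m\mu$. We show that a suitable random walk contracts a sum of local standard deviations. Contraction of a local variance was used by Chen \cite{Chen} to bound the diameter of amply regular graphs. His inequalities hold at each vertex, while ours is an inequality between sums over all the large cliques.

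By Lemma~\ref{claw}(ii), each $\Delta(x)$ is the collinearity graph of a partial geometry with $\alpha\in\{m-1,m\}$. Let $\ell$ and $N$ be as in (\ref{pg}). Then
\begin{equation}\label{ell}
\ell>4m^2\alpha,\qquad\qquad r+m\le\ell,\qquad\qquad \frac k\ell=\frac Nm\ge\frac{(m-1)\ell}\alpha.
\end{equation}
A clique of $\Delta(x)$ that is not contained in a line meets each line in at most $\alpha$ points, so it has at most $1+m(\alpha-1)<\ell$ points. Hence the lines of $\Delta(x)$ are exactly its cliques of size $\ell$.

Call a clique of $\Gamma$ of size $\ell+1$ a {\it block}. The blocks containing $x$ are the sets $\{x\}\cup L$, where $L$ is a line of $\Delta(x)$. So each vertex lies in $N$ blocks, each edge lies in $m$ blocks, and two blocks share at most two vertices.

\begin{df}
For a real function $f$ and a finite subset $S$ of its domain, let $|f|_S$ be the minimum of $\bigl(\sum_{y\in S}(f(y)-c)^2\bigr)^{1/2}$ over all real $c$. For a finitely supported function $f$ on $X$ and a block $K$, write $f(K)=\sum_{y\in K}f(y)$. Define
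$$
(Pf)(y)=\frac1{N(\ell+1)}\sum_{K\ni y}f(K),\qquad\qquad\Phi(f)=\sum_K|f|_K,
$$
where $K$ runs over blocks. For distinct vertices $x,y$ of a block $K$, put
$$
F_K(x,y)=\sum_{K'\ni x,y,\ K'\ne K}f(K').
$$
\end{df}

\noindent
The minimum defining $|f|_S$ is attained when $c$ is the mean of $f$ on $S$.

\begin{lemma}\label{atvertex}
For every finitely supported $f$ and every vertex $x$,
$$
\sum_{K\ni x}|F_K(x,\cdot)|_{K\setminus\{x\}}\le\sqrt{N\ell}\,\sum_{K\ni x}|f|_K.
$$
\end{lemma}

\begin{proof}
Let $M$ be the incidence matrix whose rows are indexed by the blocks containing $x$ and whose columns are indexed by $\Gamma(x)$. Then $M^tM=A_x+mI$, and $\one$ is an eigenvector of $MM^t$ with eigenvalue $a+m$. The eigenvalues of $MM^t$ on $\one^\perp$ lie in $\{0,r+m\}$, so they are at most $\ell$.

Let $\varphi$ be the restriction of $f$ to $\Gamma(x)$ minus its mean, and let $\psi=M\varphi$. Then $\psi\perp\one$, and $f(K)-\psi(K)$ is the same for all blocks $K\ni x$. For such a block, let $\varphi_K$ equal $\varphi-\psi(K)/\ell$ on $K\setminus\{x\}$ and $0$ on the rest of $\Gamma(x)$. Then $\|\varphi_K\|=|f|_{K\setminus\{x\}}\le|f|_K$. As $\varphi_K$ is supported on a clique and has sum zero, $\|M\varphi_K\|^2=(m-1)\|\varphi_K\|^2$. Moreover $\sum_K\varphi_K=m\varphi-\ell^{-1}M^t\psi$. Applying $M$, we get
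\begin{equation}\label{psi}
(m-1)\|\psi\|\le\|(mI-\ell^{-1}MM^t)\psi\|\le\sqrt{m-1}\,\sum_{K\ni x}|f|_K.
\end{equation}
Up to an additive constant, $F_K(x,y)$ equals $(M^t\psi)(y)-\psi(K)$. Hence
\begin{align*}
\sum_{K\ni x}|F_K(x,\cdot)|^2_{K\setminus\{x\}}
&\le\sum_{y\in\Gamma(x)}\ \sum_{K\ni x,y}\bigl((M^t\psi)(y)-\psi(K)\bigr)^2\\
&=(m-2)\|M^t\psi\|^2+\ell\|\psi\|^2\ \le\ (m-1)\ell\|\psi\|^2.
\end{align*}
The sum on the left has $N$ terms. The Cauchy--Schwarz inequality and (\ref{psi}) finish the proof.
\end{proof}

\begin{lemma}\label{atblock}
For every finitely supported $f$ and every block $K$,
$$
\frac{\alpha N(\ell+1)}m\,|Pf|_K\le\sum_{x\in K}|F_K(x,\cdot)|_{K\setminus\{x\}}.
$$
\end{lemma}

\begin{proof}
For $y\in K$ let $U(y)$ be the sum of $F_K(x,y)$ over $x\in K\setminus\{y\}$. We claim
\begin{equation}\label{U}
U(y)=\frac\alpha m\sum_{K'\ni y}f(K')+(m-1-\alpha)f(K).
\end{equation}
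Compare the coefficients of $f(v)$. For $v\in\Gamma(y)\setminus K$ both are $\alpha$. For $v\in K\setminus\{y\}$ both are $m-1$. For $v=y$ they are $\ell(m-1)$ and $\alpha N/m+m-1-\alpha$, which agree by (\ref{pg}). All other coefficients vanish. This proves (\ref{U}), so the left side in the lemma equals $|U|_K$.

Since $F_K$ is symmetric, the mean of $F_K(x,\cdot)$ on $K\setminus\{x\}$ is $U(x)/\ell$. Define $G_x$ on $K$ by $G_x(x)=0$ and $G_x(y)=F_K(x,y)-U(x)/\ell$ for $y\ne x$. Then $\|G_x\|=|F_K(x,\cdot)|_{K\setminus\{x\}}$, and
$$
\sum_{x\in K}G_x(y)=\Bigl(1+\frac1\ell\Bigr)U(y)-\frac1\ell\sum_{x\in K}U(x).
$$
The last term does not depend on $y$. Hence $|U|_K\le\sum_{x\in K}\|G_x\|$.
\end{proof}

\begin{theorem}\label{geom}
Let $\Gamma$ be as in Definition~\ref{setup}, with $m\ge3$ and $r>4m\mu$. Then $d\le8\log_mk+2$.
\end{theorem}

\begin{proof}
Sum Lemma~\ref{atblock} over all blocks and Lemma~\ref{atvertex} over all vertices. Since a block has $\ell+1$ vertices, (\ref{ell}) gives
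$$
\Phi(Pf)\le\frac m\alpha\sqrt{\frac\ell N}\;\Phi(f)\le\kappa\,\Phi(f),\qquad\text{where }\kappa=\frac{\sqrt m}{m-1}.
$$
For $m\ge3$ we have $\kappa<7/8$ and $\kappa\le m^{-1/8}$. Also, by the Cauchy--Schwarz inequality,
$$
\|Pf-f\|_1\le\frac1N\sum_K\sum_{y\in K}\Bigl|f(y)-\frac{f(K)}{\ell+1}\Bigr|\le\frac{\sqrt{\ell+1}}N\,\Phi(f).
$$

Fix $x\in X$ and put $p_n=P^n\one_{\{x\}}$. The operator $P$ is symmetric and stochastic, so $p_n$ is a probability distribution supported on $B_n(x)$. As $\Phi(p_0)\le N$, we get $\Phi(p_n)\le N\kappa^n$ and $\|p_{n+1}-p_n\|_1\le\sqrt{\ell+1}\,\kappa^n$. So $p_n$ converges in $\ell^1(X)$ to a probability distribution $p$ that is constant on each block. Hence $X$ is finite and $p$ is uniform.

By (\ref{ell}) we have $k>4m^2(m-1)\ell\ge72\ell\ge64(\ell+1)$. For $n=\lceil4\log_mk\rceil$ it follows that
$$
\frac{2\,|X\setminus B_n(x)|}{|X|}\le\|p_n-p\|_1<8\sqrt{\ell+1}\,\kappa^n\le\sqrt k\,m^{-n/8}\le1.
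$$
Thus each ball of radius $n$ contains more than half of $X$. Any two such balls meet, so $d\le2n$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{seven}}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n=48000$, $\mu_0=12000^2$ and $m_0=8n^3\mu_0$. By Lemma~\ref{claw}(i) and (\ref{par}), only finitely many parameter sets have $\mu\le r\le4m\mu$ and $m<m_0$. Choose $k_0$ so that $k<k_0$ for all of them, and let $C_0=\max\{k_0,10^5\}$.

If $\mu>r$, then (iii) holds by Corollary~\ref{three}. If $r>4m\mu$, then (i) or (ii) holds by Lemma~\ref{claw}(ii) and Theorem~\ref{geom}. So assume $\mu\le r\le4m\mu$. If $m<m_0$, then $k<k_0$ and hence $\mu\ge2$. In that case (\ref{chen}) gives $d\le k\le C_0$.

Now assume $m\ge m_0$. We claim there is $w\ge1$ such that
\begin{equation}\label{w}
u_n\ge6000\,w\,rm,\qquad\qquad w^{32}\ge\min\{m,\mu+1\}.
\end{equation}
If $\mu<\mu_0$, then $u_n\ge12000\,a\ge12000\,rm$ by Proposition~\ref{small}, and we take $w=2$. If $\mu\ge\mu_0$, put $\nu=\min\{m,\mu\}\ge\mu_0$ and $w=\nu/12000\ge\sqrt\nu$. Then (\ref{w}) follows from Lemma~\ref{two} and $u_n\ge u_2$.

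Let $\Lambda=1+\log m/\log(\mu+1)$ and $j=\lceil\log_2\Lambda\rceil+5$. Then $w^{2^j}\ge\min\{m,\mu+1\}^\Lambda\ge m$. By Corollary~\ref{iterate},
$$
d\le2(n+j)+1\le2\log_2\Lambda+10^5,
$$
so (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
By Corollary~\ref{three} and Lemma~\ref{claw}(ii) we may assume $\mu\le r\le4m\mu$. Suppose $m\ge10^6$ and $\mu\ge10^3\sqrt m$. Then $\min\{m,\mu\}\ge10^3\sqrt m$, so Lemma~\ref{two} gives $u_2\ge6000\,w\,rm$ with $w=\sqrt m/12\ge1$. Since $w^2\ge m/250$, Corollary~\ref{iterate} with $i=2$ and $j=1$ gives $d\le7$.

This covers every parameter set with $\mu\ge m\ge10^6$. By Lemma~\ref{claw}(i) and (\ref{par}), only finitely many have $m<10^6$ and $\mu\le r\le4m\mu$.
\end{proof}

\section{Examples}

The graphs below show how far our results can be improved. The parameters in (i), (iii) and (iv) are taken from \cite[Sect.~13]{JKT}.

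\medskip\noindent
{\bf (i)} The {\bf Johnson graph} $J(2d,d)$ is locally a lattice graph, with $k=d^2$. The {\bf halved $2d$-cube} is locally a triangular graph, with $k=d(2d-1)$. Both are tight of diameter $d$. Weetman's bound $d\le a+1$ shows that $\sqrt k$ is the correct order in Theorem~\ref{main}(i). The Johnson graphs also show that $t\ge2$ is needed in Theorem~\ref{egq}.

\medskip\noindent
{\bf (ii)} The {\bf alternating forms graph} on $\mathbb F_2^n$, $n\ge4$, has diameter $\lfloor n/2\rfloor$ \cite[Sect.~9.5]{BCN}. Its local graph is the graph on the lines of $PG(n-1,2)$, adjacent when they meet. This is a Steiner graph with $m=3$ and $k=(2^n-1)(2^{n-1}-1)/3$. So for $m=3$ the bound in Theorem~\ref{main}(ii) is sharp up to a constant factor.

\medskip\noindent
{\bf (iii)} The {\bf Conway--Smith graph} has $\mu=r=1$, and the graph $3.Fi_{24}$ has $\mu=r=351$. Both are tight of diameter $4$. So the hypothesis $\mu>r$ in Corollary~\ref{three} cannot be relaxed to $\mu\ge r$.

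\medskip\noindent
{\bf (iv)} The graph $3.O_6^-(3)$ and the {\bf Patterson graph} are tight of diameter $4$. They are the point graphs of extended generalized quadrangles of orders $(4,2)$ and $(9,3)$. So the best constant in Theorem~\ref{egq} is $4$ or $5$. The Patterson graph attains equality in (\ref{a2}), with $c=8$ and both sides equal to $128$.

\medskip\noindent
We do not know whether the doubly logarithmic term in Theorem~\ref{main}(iii) is needed. It can matter only for a family of strongly regular graphs with $\mu\le r$ and $\mu=m^{o(1)}$, and we know of no such family.

\end{document}
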